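\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Prop}[Lm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lm]{Definition}
\newtheorem{Rk}[Lm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short construction of non-collision singularities]{A short construction of non-collision singularities in the planar two-center-two-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

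\begin{document}

\begin{abstract}
Two particles of small mass move in the plane, attracted by each other and by two fixed centers. Xue and Dolgopyat proved that the particles can reach infinite speed in finite time, taking turns in any prescribed order to travel around the distant center. We give a short, self-contained proof of their theorem, including the Cantor sets of singular orbits on two-dimensional leaves. In Levi-Civita coordinates Gerver's acceleration mechanism reduces to an explicit linear map, and in elliptic coordinates a whole trip of the traveler is obtained from one contraction. No numerical computation is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}
We identify the plane with $\C$ and place centers of mass $1$ at $Q_1=-\chi$ and $Q_2=0$. Two particles $Q_3,Q_4$ of mass $\mu$ move under Newtonian attraction. With $v_\alpha=\dot Q_\alpha$, the energy divided by $\mu$ is
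\[
H=\sum_{\alpha=3,4}\left(\frac{|v_\alpha|^2}{2}-\frac1{|Q_\alpha|}-\frac1{|Q_\alpha+\chi|}\right)-\frac{\mu}{|Q_3-Q_4|}.
\]
We work on the level $H=0$. Let $0<\eps_0<\chi$ and $\bom=(\omega_1,\omega_2,\dots)\in\{3,4\}^{\mathbb N}$. The following notion comes from \cite{XD}.

\begin{Def}\label{def}
A solution is \emph{singular with symbolic sequence $\bom$} if there are times $0<t_0<t_1<\cdots$, with a finite limit $t^*$, such that:
\begin{itemize}
\item at each $t_j$ both particles are within $\eps_0$ of $Q_2$;
\item during $[t_{j-1},t_j]$ the \emph{captured particle} $Q_{7-\omega_j}$ stays within $\eps_0$ of $Q_2$, while the \emph{traveler} $Q_{\omega_j}$ leaves this neighborhood, goes once around $Q_1$ and comes back, so that $\arg(Q_{\omega_j}-Q_1)$ changes by $2\pi+O(1/\chi)$;
\item both $|v_3|$ and $|v_4|$ are unbounded as $t\uparrow t^*$.
\end{itemize}
The initial conditions of these solutions form the set $\Sigma_\bom$.
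\end{Def}

No collision is allowed before $t^*$. If both symbols occur infinitely often in $\bom$, then neither particle has a limiting position, and the singularity is of non-collision type.

\begin{Thm}[Xue--Dolgopyat \cite{XD}]\label{main}
There is $\mu_*>0$ such that $\Sigma_\bom\ne\emptyset$ for all $0<\mu<\mu_*$, all $0<\eps_0<\chi$ and all $\bom$. Furthermore, there is a nonempty open subset $U$ of $\{H=0\}$, smoothly foliated by two-dimensional surfaces, such that $\Sigma_\bom\cap S$ contains a Cantor set for every leaf $S$.
\end{Thm}

\begin{Rk}
The statement in \cite{XD} says that $\Sigma_\bom\cap S$ ``is'' a Cantor set. What is proved there is the inclusion stated above. Equality is false on our leaves, because $\Sigma_\bom\cap S$ is not closed (Remark \ref{notclosed}). A remark in \cite{XD} also discusses how the Cantor set varies with $S$. That is not part of the theorem, and we do not address it.
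\end{Rk}

\subsection{Motivations and earlier work}

\subsubsection{Non-collision singularities}
Painlev\'e conjectured that the $N$-body problem has singularities other than collisions when $N\geq4$. Mather and McGehee \cite{MM} found collinear orbits that become unbounded in finite time through regularized collisions. Collision-free examples were given by Xia \cite{X} for five bodies in space and by Gerver \cite{G1} for many bodies in the plane. Gerver \cite{G2} then proposed a four-body scenario in which two light particles exchange energy in a cycle of two elastic collisions. Theorem \ref{main} was its first rigorous realization. Xue \cite{Xu} carried it over to four free bodies, and a different mechanism was found in \cite{GHX}. The proofs in \cite{XD,Xu} rest on long asymptotic computations of the derivative of a Poincar\'e map, and on non-degeneracy conditions that are checked numerically.

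\subsubsection{Second species solutions}
Our orbits shadow chains of collisions, like Poincar\'e's solutions of the second species. Bolotin, MacKay and Negrini \cite{BM,BN,B} construct such solutions by taking the collision data as unknowns and solving boundary value problems between collisions. Their theorems concern finite chains or compact families of chains, so they do not cover the present situation, but we borrow their point of view.

\subsection{Comparison with the original proof}
The two-step cycle, and the idea of correcting the shape of the ellipse by its two free parameters, are Gerver's \cite{G2}. The division into local and global maps, and the use of the number of revolutions to produce a Cantor set on a two-dimensional surface, come from \cite{XD}. The coordinates are those of Euler and Levi-Civita \cite{LC}. Prescribing contracting variables at the start of an orbit segment and expanding ones at its end goes back to Shilnikov \cite{Sh}. Our inductive step resembles the standard argument for blenders \cite{BD}, which appear in celestial mechanics in \cite{GP}. No result of these papers is assumed. The proof is shorter than that of \cite{XD} for three reasons.
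\begin{enumerate}
\item We run Gerver's cycle on nearly radial ellipses. It is then governed by the linear map \eqref{M}, and controllability is a $2\times2$ determinant computed by hand.
\item We start each piece of orbit at the closest approach of the two particles. The local maps then have $C^1$ limits as $\mu\to0$, and no derivative of size $1/\mu$ has to be analyzed.
\item We treat a whole trip as a boundary value problem in one chart. One estimate gives existence, the $C^1$ bounds and the absence of a collision with $Q_1$. No transversality condition remains to be checked.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{S2} states the ingredients and deduces Theorem \ref{main}. Section \ref{S3} proves the inductive step. Sections \ref{S4} and \ref{S5} treat the global and the local map. Appendix \ref{SA} contains the computations for Gerver's model.

\section{Proof of the main theorem}\label{S2}

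\subsection{Idea of the proof}
We build a chain of close encounters of $Q_3$ and $Q_4$ near $Q_2$, separated by trips of the traveler. An encounter is described by six numbers. Four say how the particles arrive, and two say how the traveler leaves. We show that consecutive encounters lie on one orbit if they satisfy equations that are $C^1$ close to the following rules. The traveler leaves and returns horizontally, the ellipse of the captured particle keeps its shape, and the energy during the trip has a prescribed value. This value can be chosen almost freely, since it corresponds to the number of revolutions of the captured particle. We use this freedom to keep the shape in a fixed set while the energy grows geometrically.

For every real $\kappa$, the \emph{rescaling by $\kappa$},
\begin{equation}\label{scale}
(Q,v,t,\chi)\mapsto(e^{2\kappa}Q,\ e^{-\kappa}v,\ e^{3\kappa}t,\ e^{2\kappa}\chi),
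\end{equation}
takes solutions to solutions. Thus speeds of order $e^\kappa$ correspond to speeds of order one with centers at distance $e^{2\kappa}\chi$. Constants denoted by $C$ do not depend on $\mu$, $\chi$, $\bom$ or the step of the construction. We write $(q,v)$ for the traveler and $(q_c,v_c)$ for the captured particle.

\subsection{Gerver map}
In the model $\mu=0$, $\chi=\infty$, each particle follows a Kepler orbit about $Q_2$. Put
\[
q=\zeta^2,\qquad \zeta=\xi+i\eta,\qquad p=\bar\zeta v=p_\xi+ip_\eta,\qquad dt=2|\zeta|^2d\tau .
\]
With $'=d/d\tau$, Kepler motion of energy $E$ becomes
\begin{equation}\label{LC}
\zeta'=p,\qquad p'=2E\zeta,\qquad |p|^2=2+2E|\zeta|^2 .
\end{equation}

For a captured particle, with $E=-k^2/2$, let $z_1=p_\xi+ik\xi$ and $z_2=p_\eta+ik\eta$. Then $z_j'=ikz_j$ and $|z_1|^2+|z_2|^2=2$. Hence the \emph{shape}
\[
Z=z_2/z_1
\]
is a first integral, and the distance to $Q_2$ is at most $2/k^2$. The angular momentum is $-|z_1|^2\Im Z/k$, and the orbit is circular only for $Z=\pm i$. So on the region $|Z|<1$, $Z\notin\R$ there is no collision with $Q_2$, and $(k,Z,\ell)$ are smooth coordinates. Here $\ell\in\R/2\pi\mathbb Z$ is the mean anomaly, with $\dot\ell=k^3$. The orbit with $Z=0$ is a segment of the positive real axis.

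For a traveler, with $E=k^2/2$, the quantities $p_\xi\pm k\xi$ evolve as $e^{\pm k\tau}$. It arrives horizontally from the left if $p_\xi=k\xi$, and it leaves horizontally to the left if $p_\xi=-k\xi$.

An \emph{encounter} is an elastic collision of the two particles with zero total Kepler energy. Before it ($-$) and after it ($+$) there is a traveler of energy $(k^\pm)^2/2$ and a captured particle of the opposite energy. Its coordinates are
\[
\be=(\bs,\bu),\qquad \bs=(\kappa^-,Z,\sigma^-),\qquad \bu=(\kappa^+,\sigma^+).
\]
Here $\kappa^\pm=\log k^\pm$, $Z$ is the shape before the collision, and $\sigma^\pm=p^\pm_\xi\pm k^\pm\xi$ refers to the traveler at the collision. We write $\rho=k^+/k^-$, and $\Gamma(\be)$ for the shape after the collision. The rescaling \eqref{scale} subtracts $\kappa$ from $\kappa^\pm$ and fixes $Z$, $\sigma^\pm$ and $\Gamma$. The \emph{Gerver map} $G_\rho(Z)$ is the value of $\Gamma$ for $\sigma^\pm=0$.

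\begin{Lm}\label{chart}
For some $\delta_0\in(0,1)$ there is a real analytic family of encounters, equivariant under rescaling, whose coordinates fill
$\cE=\{|Z|<\delta_0,\ |\sigma^\pm|<\delta_0,\ 1/2<\rho<3\}$. It has the following properties.
\begin{itemize}
\item[(a)] Follow the outgoing $(+)$ or incoming $(-)$ traveler from the collision until $k^\pm\eta=\pm5$. Along this arc $\xi>0$, $p_\eta>0$ and $\pm p_\xi<0$. At the collision $k^\pm|\eta|<1$. If $Z$ and $\Gamma(\be)$ are not real, no other collision occurs during these arcs.
\item[(b)] The total momentum is not zero, and the relative velocities before and after the collision are linearly independent.
\item[(c)] Uniformly in $\rho$ we have $G_\rho(Z)=M_\rho Z+O(|Z|^2)$, where
\begin{equation}\label{M}
M_\rho Z=iZ-(\rho-1)\frac{\Im\big((\rho-i)Z\big)}{\rho-i}.
\end{equation}
\end{itemize}
\end{Lm}

\begin{Lm}\label{control}
There are nonempty compact sets $B_0,B_1\subset\{|Z|<\delta_0\}\setminus\R$, a number $\delta_1>0$, and functions $\rho_0:B_0\to[1.9,2.1]$ and $\rho_1:B_1\to[0.9,1.1]$ with the following property. For $Z\in B_j$, the disc of radius $\delta_1$ about $G_{\rho_j(Z)}(Z)$ lies in $B_{1-j}$.
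\end{Lm}

Both lemmas are proved in Appendix \ref{SA}.

\subsection{The local map}
A \emph{labelling} of an encounter specifies which of $Q_3,Q_4$ arrives as the traveler and which leaves as the traveler. A labelled encounter defines a \emph{model motion}, consisting of the incoming Kepler orbits for $t<0$ and the outgoing ones for $t>0$. Let $V^\pm$ be the values of $v_3-v_4$ at $t=\pm0$. They have equal length, and for all four labellings they are linearly independent by Lemma \ref{chart}(b).

By Rutherford's scattering formula there is a unique collision-free solution of
\[
\ddot D=-2D/|D|^3,\qquad \dot D(\pm\infty)=V^\pm,
\]
with pericenter at time $0$, and $(D(0),\dot D(0))$ is analytic in $V^\pm$. We associate with $\be$ the state $\Psi(\be)$ of the true system given by
\[
Q_3+Q_4=2\zeta^2,\qquad Q_3-Q_4=\mu D(0),\qquad v_3-v_4=\dot D(0),
\]
where $\zeta^2$ is the collision point. For $v_3+v_4$ we take the positive multiple of its model value that makes $H=0$. The definition of $\Psi$ commutes with rescaling.

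\begin{Lm}\label{local}
Let $\mu+1/\chi\to0$.
\begin{itemize}
\item[(a)] On any compact subset of $\cE$, the map $\Psi$ is eventually defined and is a smooth embedding into $\{H=0\}$ transverse to the flow.
\item[(b)] Suppose that the model motion of $\be_0$ has no collision between the times $0$ and $t\ne0$, apart from the encounter. For $\be$ near $\be_0$, the solution through $\Psi(\be)$ is then eventually collision-free and uniformly bounded between these times. Its state at time $t$ converges to that of the model motion, in $C^1$ as a function of $(\be,t)$.
\end{itemize}
\end{Lm}

This lemma is proved in Section \ref{S5}.

\subsection{The global map}
We use units in which the traveler has energy close to $1/2$. Put $\lambda=\sqrt\chi$ and describe the traveler by elliptic coordinates:
\[
q=\chi\sinh^2\frac\zeta\lambda,\qquad g=\frac\lambda2\sinh\frac{2\zeta}\lambda,\qquad p=\bar g v .
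\]
On bounded sets they converge smoothly to the Levi-Civita coordinates as $\chi\to\infty$, so we keep the same letters. The centers are at $\zeta=0$ and $\zeta=i\pi\lambda/2$, and $\zeta$ is defined modulo $i\pi\lambda$. Let
\[
X=\xi+p_\xi,\qquad Y=\xi-p_\xi,\qquad \Phi=\frac{1+\mu}{|q|}+\frac1{|q+\chi|},\qquad 1+\nu=|v|^2-2\Phi,
\]
and let $(k_c,Z,\ell)$ be the osculating Kepler elements of the captured particle.

We use two sections, $\eta=4$ and $\eta=\pi\lambda-4\equiv-4$, both with $p_\eta>0$ and $|k_c-1|<0.1$. Values on them carry the subscripts $0$ and $1$. For small $\mu+1/\chi$, a zero energy state on either section is determined by $(X,Y,\nu,Z,\ell)$. Indeed, $\nu$ then gives $p_\eta$, and $H=0$ gives $k_c$ by \eqref{kc} below.

\begin{Lm}\label{global}
Fix $C_0>1$ and a compact set $B\subset\{|Z|<1\}\setminus\R$. Let $\eps=(\mu+\chi^{-1/2})^{1/4}$ be small enough. Then there is a $C^1$ family of collision-free zero energy orbit segments from the first section to the second, parametrized by the boundary values
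\[
\bb=(Y_0,Z_0,\ell_0,X_1,\ell_1),\qquad Y_0,X_1\in[C_0^{-1},C_0],\quad Z_0\in B,\quad \ell_0,\ell_1\in[-C_0,C_0],
\]
with the following properties.
\begin{itemize}
\item[(a)] The functions $X_0$, $\nu_0$, $Y_1$, $\nu_1$ and $Z_1-Z_0$ of $\bb$ are $O(\eps)$, and so are their first derivatives.
\item[(b)] Along each segment $\xi>0$, $p_\eta>0$, $\nu=O(\eps)$, $|q_c|\le3$ and $|v_c|\geq1/C$. The duration is at most $C\chi$.
\end{itemize}
\end{Lm}

This lemma is proved in Section \ref{S4}.

\subsection{Admissible surfaces}
An \emph{ideal encounter of type} $j\in\{0,1\}$ is a point
\[
\bar\be=(\bar\kappa^-,Z,0;\ \bar\kappa^+,0),\qquad Z\in B_j,\qquad \bar\kappa^+=\bar\kappa^-+\log\rho_j(Z).
\]
Let $\cN(\bar\be)=\cN^s\times\cN^u$ be the product of the closed $\delta$-balls, in the maximum norm, about its $\bs$ and $\bu$ components. By Lemma \ref{control} we can fix $\delta<10^{-2}$ so small that
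\begin{equation}\label{trap}
\Gamma(\cN(\bar\be))\subset B_{1-j}
\end{equation}
for every ideal encounter of type $j$. We also require that, up to rescaling, all these boxes lie in one compact subset of $\cE$ on which $Z$ and $\Gamma$ are not real.

An \emph{admissible surface at $\bar\be$} is the graph $\bs=\gamma(\bu)$ of a $1$-Lipschitz map $\gamma:\cN^u\to\cN^s$. In the next statement the two encounters may have any labellings such that the traveler who leaves the first is the one who arrives at the second.

\begin{Prop}\label{step}
There are $\mu_*,\chi_*>0$ such that the following holds for $\mu<\mu_*$. Let $\gamma$ be admissible at an ideal encounter $\bar\be$ of type $j$ with $\chi e^{2\bar\kappa^-}>\chi_*$. Let $\kappa$ be either of the numbers $\bar\kappa^+\pm\delta/2$. Then there are
\begin{itemize}
\item an ideal encounter $\bar\be'$ of type $1-j$ with first coordinate $\kappa$,
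\item an admissible surface $\gamma'$ at $\bar\be'$, and
\item a $\frac12$-Lipschitz map $\psi:\cN^u(\bar\be')\to\operatorname{int}\cN^u(\bar\be)$,
\end{itemize}
such that, whenever $\bu=\psi(\bu')$, the orbit of $\Psi(\gamma(\bu),\bu)$ reaches $\Psi(\gamma'(\bu'),\bu')$. This trip has the following properties.
\begin{itemize}
\item[(a)] It has no collisions and lasts at most $C\chi e^{-\kappa}$.
\item[(b)] The captured particle stays within $Ce^{-2\kappa}$ of $Q_2$, and the traveler starts and ends within this distance. The angle $\arg(q+\chi)$ increases by $2\pi+O(e^{-2\kappa}/\chi)$.
\item[(c)] The traveler crosses the ray $(-\infty,-\chi)$ exactly once. At that moment both speeds are at least $e^\kappa/C$, and $\left|\frac12\log(|v|^2-2\Phi)-\kappa\right|<\delta/4$.
\end{itemize}
\end{Prop}

This proposition is proved in Section \ref{S3}.

\subsection{Construction of the singular orbits}\label{constr}
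Put $\omega_0=4$. We label the $j$-th encounter, $j\geq0$, so that $Q_{\omega_j}$ arrives as the traveler and $Q_{\omega_{j+1}}$ leaves as the traveler. Fix an ideal encounter $\bar\be_0$ of type $0$ whose first coordinate $\kappa_0>0$ is so large that $\chi e^{2\kappa_0}>\chi_*$ and $Ce^{-2\kappa_0}<\eps_0$.

Let $\varphi^t$ be the flow. Decrease $\mu_*$ and increase $\chi_*$, if necessary, so that Lemma \ref{local}(a) applies to $\cN(\bar\be_0)$ after rescaling by $\kappa_0$. Since $\{H=0\}$ has dimension seven, the map $(\bs,\bu,t)\mapsto\varphi^{-t}\Psi(\bs,\bu)$ is then a diffeomorphism from $\operatorname{int}\cN(\bar\be_0)\times(0,\bar t\,)$ onto an open set $U\subset\{H=0\}$, provided $\bar t$ is small. We foliate $U$ by the surfaces on which $(\bs,t)$ is constant. This foliation depends on $\bom$ only through $\omega_1$.

Fix a leaf $S$. It corresponds to a time $t=t_0>0$ and a constant map $\gamma_0$, which is admissible at $\bar\be_0$. Given a sequence of signs $a=(a_1,a_2,\dots)$, apply Proposition \ref{step} repeatedly, using the sign $a_j$ at step $j$. This gives ideal encounters $\bar\be_j$ with first coordinates $\kappa_j$, admissible surfaces $\gamma_j$, and maps $\psi_j:\cN^u(\bar\be_j)\to\cN^u(\bar\be_{j-1})$. These objects depend on $a$ only through $a_1,\dots,a_j$. The types alternate, and $\log(1.9\cdot0.9)-\delta>1/2$. Therefore
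\begin{equation}\label{growth}
\kappa_j\geq\kappa_0+j/4 ,
\end{equation}
and in particular the proposition applies at every step.

Since the $\psi_j$ are $\frac12$-contractions, each nested intersection
\[
\bigcap_{n>j}\psi_{j+1}\circ\dots\circ\psi_n\big(\cN^u(\bar\be_n)\big)
\]
is a single point $\bu_j$, and $\bu_{j-1}=\psi_j(\bu_j)$. Hence the orbit of the point $x(a)=\varphi^{-t_0}\Psi(\gamma_0,\bu_0)\in S$ passes through all the states $\Psi(\gamma_j(\bu_j),\bu_j)$, at times $t_0<t_1<\cdots$. By \eqref{growth} and part (a) of the proposition, these times have a finite limit and no collision occurs before it. Parts (b) and (c) give the remaining conditions of Definition \ref{def}. Thus $x(a)\in\Sigma_\bom$.

If two sign sequences agree up to index $n$, their points $\bu_0$ differ by at most $2^{1-n}\delta$. So $a\mapsto x(a)$ is continuous. If they first differ at index $j$, the two values of $\kappa_j$ differ by $\delta$. By part (c), the two orbits then have different values of $|v|^2-2\Phi$ at the $j$-th crossing of the ray. So $a\mapsto x(a)$ is injective. Its image is homeomorphic to $\{+,-\}^{\mathbb N}$, and Theorem \ref{main} follows. \qed

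\begin{Rk}\label{notclosed}
The whole set $\Sigma_\bom\cap S$ is not closed in $S$. Let $\alpha$ be a symbol that occurs infinitely often in $\bom$. Let $\bom^N$ consist of $\omega_1$, then $N$ copies of $7-\alpha$, then $\bom$. Let $\bom^\infty$ consist of $\omega_1$ and infinitely many copies of $7-\alpha$. Denote by $x_N\in S$ the point constructed for $\bom^N$ with all signs $+$. For finite $N$ we have $x_N\in\Sigma_\bom$, as one sees by discarding the first $N+1$ of the times $t_j$. The constructions of $x_N$ and $x_\infty$ share their first $N$ steps, so $x_N\to x_\infty$. But $x_\infty\notin\Sigma_\bom$, since on its orbit $Q_\alpha$ makes at most one trip.
\end{Rk}

\section{Hyperbolicity of the return map}\label{S3}

We now deduce Proposition \ref{step} from the lemmas of Section \ref{S2}. Rescale by $\kappa$, so that $\kappa=0$ and $\chi\geq\chi_*/2$. The symbol $o(1)$ denotes functions that tend to zero in $C^1$ as $\mu+1/\chi\to0$. By compactness, this convergence is uniform over all ideal encounters involved.

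The point $\bu=0$ lies in $\cN^u(\bar\be)$, and $\Gamma(\gamma(0),0)\in B_{1-j}$ by \eqref{trap}. Let $\bar\be'$ be the ideal encounter of type $1-j$ whose $\bs$ component is
\[
\bar\bs'=\big(0,\ \Gamma(\gamma(0),0),\ 0\big).
\]

\subsection{The matching equations}
Take $\be\in\cN(\bar\be)$ and $\be'\in\cN(\bar\be')$. Follow $\Psi(\be)$ forward to the section $\eta=4$, and follow $\Psi(\be')$ backward to the section $\eta=-4$. By Lemma \ref{chart}(a), the model motions reach these sections transversally and without collisions. By Lemma \ref{local}(b), the coordinates of the two resulting states differ from their model values by $o(1)$.

By \eqref{LC}, the model values on the first section are
\[
\nu_0=k^2-1,\qquad X_0=e^{k\tau}\sigma^+-(k-1)\xi,\qquad Z_0=\Gamma(\be).
\]
Here $k=e^{\kappa^+}$, and $\tau,\xi$ are evaluated at the crossing, so they are smooth functions of $\be$. Since $(k-1)/\kappa^+$ is smooth and positive, we can write $(\nu_0,X_0)=A(\be)\bu$, where $A$ is a smooth invertible triangular matrix. On the second section, with $k=e^{\kappa'^-}$, the model values are
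\[
\nu_1=k^2-1,\qquad Y_1=-e^{-k\tau}\sigma'^--(k-1)\xi,\qquad Z_1=Z'.
\]
In the same way, $(\nu_1,Y_1)=A'(\be')(\kappa'^-,\sigma'^-)$ with $A'$ smooth and invertible.

The model values of $Y_0$ and $X_1$ are positive by Lemma \ref{chart}(a). The angles $\ell_0,\ell_1$ have bounded real lifts on the boxes. So, for suitable fixed $C_0$ and $B$, the two true states provide boundary values $\bb(\be,\be')$ as in Lemma \ref{global}, and $\bb$ is bounded in $C^1$. The segment with these boundary values joins the two states as soon as it also has the same $X_0,\nu_0,Y_1,\nu_1,Z_1$. By Lemma \ref{global}(a), these conditions read
\[
A(\be)\bu=o(1),\qquad A'(\be')(\kappa'^-,\sigma'^-)=o(1),\qquad Z'=\Gamma(\be)+o(1).
\]
Inverting $A$ and $A'$, we conclude that $\Psi(\be)$ is joined to $\Psi(\be')$ whenever
\begin{equation}\label{match}
\bu=R^u(\be,\be'),\qquad \bs'=(0,\Gamma(\be),0)+R^s(\be,\be'),
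\end{equation}
where $R^u$ and $R^s$ are $o(1)$ on $\cN(\bar\be)\times\cN(\bar\be')$.

\subsection{Proof of Proposition \ref{step}}
Fix $\bu'\in\cN^u(\bar\be')$. On $\{|\bu|\le\delta/4\}\times\cN^s(\bar\be')$ consider the map $(\bu,\bs')\mapsto(\tilde\bu,\tilde\bs')$ given by
\[
\tilde\bu=R^u,\qquad \tilde\bs'=\big(0,\Gamma(\gamma(\tilde\bu),\tilde\bu),0\big)+R^s,
\]
where $R^u,R^s$ are evaluated at $\be=(\gamma(\bu),\bu)$ and $\be'=(\bs',\bu')$. The maps $\gamma$ and $\Gamma$ are uniformly Lipschitz. So, as $\mu+1/\chi\to0$, this map tends uniformly to the constant $(0,\bar\bs')$, and its Lipschitz constant in $(\bu,\bs',\bu')$ tends to zero. It therefore has a unique fixed point $(\psi(\bu'),\gamma'(\bu'))$, which is $\frac12$-Lipschitz in $\bu'$. The fixed point solves \eqref{match}. The ball $|\bu|\le\delta/4$ lies in the interior of $\cN^u(\bar\be)$.

The trip consists of two bounded collision-free pieces of bounded duration and one segment from Lemma \ref{global}. On that segment $q+\chi=\chi\cosh^2(\zeta/\lambda)$, where
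\[
\cosh\frac\zeta\lambda=\cosh\frac\xi\lambda\cos\frac\eta\lambda+i\sinh\frac\xi\lambda\sin\frac\eta\lambda .
\]
Since $\xi>0$, this point stays in the upper half-plane. It moves from near $1$ to near $-1$ and crosses the imaginary axis once. So $\arg(q+\chi)$ passes $\pi$ exactly once, and over the whole trip it increases by $2\pi+O(1/\chi)$. The other assertions of (a)--(c) follow from Lemma \ref{global}(b) on undoing the rescaling. \qed

\section{Estimates for the global map}\label{S4}

This section proves Lemma \ref{global}.

\subsection{Equations of motion in elliptic coordinates}
Put
\[
W=\frac\mu{|q-q_c|}-\frac\mu{|q|},\qquad h=|g|^2,\qquad s=\frac\lambda2\sin\frac{2\eta}\lambda,\qquad P=\Big(s^2+2+2\mu\cos^2\frac\eta\lambda\Big)^{1/2}.
\]
We have $|q|=\chi(\sinh^2\frac\xi\lambda+\sin^2\frac\eta\lambda)$, $|q+\chi|=\chi(\sinh^2\frac\xi\lambda+\cos^2\frac\eta\lambda)$ and $\chi h=|q||q+\chi|$. Hence
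\[
h=s^2+\frac\chi4\sinh^2\frac{2\xi}\lambda,\qquad h\Phi=1+\mu\cos^2\frac\eta\lambda+(2+\mu)\sinh^2\frac\xi\lambda .
\]
Since $dq/d\zeta=2g$, the Lagrangian of the traveler is $2h|\dot\zeta|^2+\Phi+W$. In the time $\tau$ given by $dt=2h\,d\tau$, and with $\nabla=\nabla_\zeta$, we get $\zeta'=p$ and
\[
p'=\frac{1+\nu}2\nabla h+\nabla(h\Phi)+h\nabla W,\qquad \nu'=2p\cdot\nabla W,\qquad |p|^2=(1+\nu)h+2h\Phi .
\]
For bounded $\xi$ and $\nu$ it follows that
\begin{gather}
X'=X+f,\qquad Y'=-Y-f,\qquad f=\nu\xi+h\,\partial_\xi W+O(\xi/\chi),\label{XY}\\
p_\eta^2=P^2+\nu h+XY+O(\xi^2/\chi).\label{peta}
\end{gather}
The two remainders are $\xi/\chi$ and $\xi^2/\chi$ times functions of $(\xi,\nu)$ that are uniformly bounded in $C^1$.

The relation $H=0$ reads
\begin{equation}\label{kc}
k_c^2=1+\nu-\frac2{|q_c+\chi|}-2W,\qquad q_c=q_c(k_c,Z,\ell).
\end{equation}
For $4\le\eta\le\pi\lambda-4$ and $|k_c-1|\le0.1$ we have $|q|>6$ and $|q_c|\le3$. So the right-hand side has derivative $O(\mu+\chi^{-2})$ in $k_c$. For $|\nu|\le0.1$ it therefore determines $k_c$ uniquely and smoothly. Finally, $\dot Z$ and $\dot\ell-k_c^3$ are linear in the force exerted on $q_c$ by $Q_1$ and by the traveler, with coefficients smooth in $(k_c,Z,\ell)$.

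We use $\eta\in[4,\pi\lambda-4]$ as the independent variable. This gives a closed system for $(X,Y,\nu,Z,\ell)$ that is smooth where $p_\eta>0$, even at $h=0$. Those of its solutions with $h>0$ are zero energy solutions of the original problem.

\subsection{Weights}
Integrals without limits are taken over $[4,\pi\lambda-4]$ with respect to $\eta$. Let
\[
x=\min(\eta,\pi\lambda-\eta),\qquad \theta(\eta)=\int_4^\eta\frac{d\eta}P,\qquad T=\theta(\pi\lambda-4),\qquad w=e^{-\theta}+e^{\theta-T}.
\]
The function $P$ is comparable to $1+\operatorname{dist}(\eta,\frac{\pi\lambda}2\mathbb Z)$. We have
\begin{equation}\label{el1}
1\le P\le x+2,\qquad |q|\geq\frac{4x^2}{\pi^2},\qquad \int P^{-3}\le C,\qquad \frac\chi C\le\int\frac{s^2}P\le C\chi ,
\end{equation}
and also
\begin{equation}\label{el2}
\log\chi-C\le T\le C\log\chi,\qquad x^{-2}\le Cw .
\end{equation}
The lower bound for $T$ follows from $P\le x+2$. For the other two bounds, note that $\log\tan(\eta/\lambda)$ is a primitive of $1/s$. So $e^\theta\le C\eta$ for $\eta\le\pi\lambda/4$, and the interval $[\pi\lambda/4,\pi\lambda/2]$ adds at most $\log\lambda+C$ to $\theta$. Hence $e^\theta\le Cx^2$ for all $\eta\le\pi\lambda/2$. The second half of the interval is symmetric to the first.

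We shall use the weights
\[
w_X=e^{\theta-T}+\eps e^{-\theta},\qquad w_Y=e^{-\theta}+\eps e^{\theta-T},\qquad w_\nu=\frac{\eps^2}{x^4}+\frac1{\eps\chi}.
\]
Both $w_X$ and $w_Y$ lie between $\eps w$ and $w$, and $w_Xw_Y\le C\eps$ by \eqref{el2}.

The leading part of $d\ell/d\eta$ will be
\[
\Omega(\eta,\nu)=\frac{2(1+\nu-2/\chi)^{3/2}s^2}{\sqrt{P^2+\nu s^2}} .
\]
Let $\Omega_0$ and $\Omega_1$ be the values of $\Omega$ and $\partial_\nu\Omega$ at $\nu=0$. Then
\begin{equation}\label{twist}
\Omega_1=\Omega_0\left(\frac3{2(1-2/\chi)}-\frac{s^2}{2P^2}\right),\qquad 0\le\Omega_1\le Cx,\qquad \frac\chi C\le\int\Omega_1\le C\chi .
\end{equation}
Put $\bar\ell(\eta)=\int_4^\eta\Omega_0$, and fix an integer $n$ with $|\bar\ell(\pi\lambda-4)-2\pi n|\le\pi$.

\subsection{Estimates of the right-hand sides}
We look for a solution of the form
\begin{equation}\label{ansatz}
\begin{gathered}
X=X_1e^{\theta-T}+w_Xy_1,\qquad Y=Y_0e^{-\theta}+w_Yy_2,\\
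\nu=w_\nu y_3,\qquad Z=Z_0+\eps y_4,\qquad \ell=\bar\ell+y_5/\eps,
\end{gathered}
\end{equation}
where $y=(y_1,\dots,y_5)$ is a continuous function of $\eta$ with $|y|\le1$. We write $O^*(m)$ for a quantity that is bounded by $Cm(\eta)$ together with its first derivatives in $(y,\bb)$.

Thus $\xi$ and $p_\xi$ are $O^*(w)$, $XY=O^*(w_Xw_Y)$, $\nu=O^*(w_\nu)$, and $h=s^2+O^*(w^2)$. By \eqref{peta},
\begin{equation}\label{peta2}
p_\eta^2=P^2\big(1+O^*(w_\nu+\eps P^{-2})\big),\qquad p_\eta^2=P^2+\nu s^2+O^*(w^2).
\end{equation}
In particular $p_\eta>0$ is comparable to $P$, and $dt/d\eta=2h/p_\eta=O^*(x)$.

Next we bound the terms that involve $q_c$. For $j\le2$ we have $\nabla_q^jW=O(\mu|q|^{-2-j})$, and the same bounds hold for the derivatives in $q_c$. Also $g=O^*(P)$, $\mu\le\eps^4$ and $\chi^{-2}\le C\eps^4x^{-3}$. A derivative in $y_5$ costs a factor $1/\eps$. Therefore $W=O^*(\eps^3x^{-4})$ and $\nabla W=O^*(\eps^3Px^{-6})$, and the force perturbing $q_c$ is $O^*(\eps^3x^{-3})$. Together with \eqref{kc}, this gives
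\begin{equation}\label{cap}
\dot Z=O^*(\eps^3x^{-3}),\qquad \dot\ell=(1+\nu-2/\chi)^{3/2}+O^*(\eps^3x^{-3}).
\end{equation}

We now write the system as
\begin{equation}\label{sys}
\begin{gathered}
\frac{dX}{d\eta}=\frac XP+F_X,\qquad \frac{dY}{d\eta}=-\frac YP+F_Y,\\
\frac{d\nu}{d\eta}=F_\nu,\qquad \frac{dZ}{d\eta}=F_Z,\qquad \frac{d\ell}{d\eta}=\Omega_0+\Omega_1\nu+F_\ell .
\end{gathered}
\end{equation}
Here $F_X=X(1/p_\eta-1/P)+f/p_\eta$, and similarly for $F_Y$. By \eqref{XY} and \eqref{el2},
\[
f/p_\eta=O^*\big(ww_\nu/P+\eps^3P^2x^{-6}\big)=O^*\big(ww_\nu/P+\eps^3wx^{-2}\big).
\]
Using \eqref{peta2} and $\eps w\le w_X,w_Y$, we obtain
\begin{equation}\label{F1}
F_X=O^*(w_Xm),\qquad F_Y=O^*(w_Ym),\qquad m=\frac{w_\nu}{\eps P}+\frac\eps{P^3}+\frac{\eps^2}{x^2}.
\end{equation}
Since $\int1/P=T$ and $T/\chi\le C\chi^{-1/2}\le C\eps^4$, we have $\int m\le C\eps$.

By \eqref{peta2} and \eqref{cap}, $d\ell/d\eta=\Omega(\eta,\nu)+O^*(w^2/P+\eps^3x^{-2})$. Expanding $\Omega$ to first order in $\nu$, we find that the remaining terms of \eqref{sys} satisfy
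\begin{equation}\label{F2}
F_\nu=O^*(\eps^3x^{-5}),\qquad F_Z=O^*(\eps^3x^{-2}),\qquad F_\ell=O^*\big(xw_\nu^2+w^2/P+\eps^3x^{-2}\big).
\end{equation}
The last weight has bounded integral, because $\int w^2/P=\int_0^Tw^2d\theta\le C$ and $\int xw_\nu^2\le C(\eps^4+\eps^{-2}\chi^{-1})$.

\subsection{Proof of Lemma \ref{global}}
Given $y$ in the unit ball of the space of continuous functions, evaluate the five terms $F$ on \eqref{ansatz}. Then solve \eqref{sys} as a linear system, with the boundary conditions
\[
(Y,Z,\ell)=(Y_0,Z_0,\ell_0)\ \text{ at }\eta=4,\qquad (X,\ell)=(X_1,\ell_1+2\pi n)\ \text{ at }\eta=\pi\lambda-4 .
\]
Write the solution in the form \eqref{ansatz}, with a new function $\tilde y=\cT(y,\bb)$. We claim that $\tilde y=O^*(\eps)$, where derivatives in $y$ are now measured in the operator norm.

\emph{The components $X$, $Y$ and $Z$.} We have
\[
w_X(\eta)\,\tilde y_1(\eta)=-\int_\eta^{\pi\lambda-4}e^{\theta(\eta)-\theta(\eta')}F_X(\eta')\,d\eta' .
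\]
Since $e^{-\theta}w_X$ is decreasing, \eqref{F1} gives $\tilde y_1=O^*(\int m)=O^*(\eps)$. Since $e^\theta w_Y$ is increasing, integration from the left end gives $\tilde y_2=O^*(\eps)$. By \eqref{F2}, $\tilde y_4=O^*(\eps^2)$.

\emph{The components $\nu$ and $\ell$.} Let $\nu_*$ be the value of the new $\nu$ at $\eta=\pi\lambda/2$. By \eqref{F2}, $\nu-\nu_*=O^*(\eps^3x^{-4})$. The two boundary conditions on $\ell$ amount to
\[
\nu_*\int\Omega_1=\ell_1-\ell_0+\big(2\pi n-\bar\ell(\pi\lambda-4)\big)-\int\Omega_1(\nu-\nu_*)-\int F_\ell .
\]
The right-hand side is $O^*(1)$. By \eqref{twist}, this equation determines $\nu_*$, and $\nu_*=O^*(1/\chi)$. Thus $\nu=O^*(\eps w_\nu)$. Integrating the last equation of \eqref{sys} gives $\ell-\bar\ell=O^*(1)$. So $\tilde y_3$ and $\tilde y_5$ are $O^*(\eps)$, which proves the claim.

For small $\eps$, the map $\cT(\cdot,\bb)$ is therefore a contraction of the unit ball. Its fixed point is $C^1$ in $\bb$, and both $y$ and $\partial_\bb y$ are $O(\eps)$. Evaluating \eqref{ansatz} at the endpoints and using $e^{-T}\le C/\chi$ gives part (a). Moreover,
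\[
2\xi=X+Y\geq w/C_0-C\eps w>0 .
\]
Hence $h>0$, so we have a true orbit, and its traveler misses $Q_1$. The captured particle has $|q_c|\le3<|q|$, and its angular momentum is bounded away from zero because $Z=Z_0+O(\eps)$. This excludes all other collisions and gives $|v_c|\geq1/C$. The duration is $\int2h/p_\eta\le C\int x\le C\chi$. \qed

\section{Estimates for the local map}\label{S5}

This section proves Lemma \ref{local}. Put $c=(Q_3+Q_4)/2$, $d=Q_3-Q_4$ and $F(q)=-q/|q|^3-(q+\chi)/|q+\chi|^3$. The equations of motion are
\begin{equation}\label{eqloc}
\ddot Q_3=F(Q_3)-\mu\frac d{|d|^3},\qquad \ddot Q_4=F(Q_4)+\mu\frac d{|d|^3}.
\end{equation}

\subsection{The section of closest approach}
At $\Psi(\be)$ we have $|\dot d|^2/4-\mu/|d|=|V^\pm|^2/4$. So $H=0$ means
\[
|\dot c|^2=\sum_{\alpha=3,4}\left(\frac1{|Q_\alpha|}+\frac1{|Q_\alpha+\chi|}\right)-\frac{|V^\pm|^2}4 .
\]
The right-hand side tends to the model value $2/|c|-|V^\pm|^2/4$, which is positive by Lemma \ref{chart}(b). Hence $\Psi$ is well defined and analytic, and $\dot c$ tends to its model value.

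The image of $\Psi$ lies in the hypersurface $d\cdot\dot d=0$. This is transverse to the flow, since at $\Psi(\be)$
\[
\frac d{dt}(d\cdot\dot d)=|V^\pm|^2+\frac{2\mu}{|d|}+O(|d|^2)>0 .
\]
From the state $\Psi(\be)$ we recover the collision point $c$, the hyperbola $D$ and thus $V^\pm$, and the direction of the model momentum. Its length is given by the model energy relation. So $\Psi$ has a smooth left inverse, which proves part (a).

\subsection{Convergence to the model motion}
By time reversal it suffices to treat $t>0$. We obtain the convergence of derivatives from a uniform bound for complex $\be$. For this purpose regard the plane as $\R^2\subset\C^2$, continue $|d|=(d_1^2+d_2^2)^{1/2}$ analytically, and write $\|\cdot\|$ for the Hermitian norm. Let $c_0$ and $V$ be the collision point and the vector $V^+$ of $\be_0$.

\emph{Step 1: times of order $\mu$.} Fix $L>0$. In the time $t/\mu\in[0,L]$, the variables $(d/\mu,\dot d,c,\dot c)$ satisfy a regular perturbation of the system in which $d/\mu$ solves the equation for $D$ and $c,\dot c$ are constant. Hence, at $t=\mu L$,
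\begin{equation}\label{inner}
(d/t,\ \dot d\,)\to\big(D(L)/L,\ \dot D(L)\big),
\end{equation}
and $(c,\dot c)$ tends to its model value at the collision. This holds uniformly for $\be$ in a complex neighborhood of $\be_0$ that depends on $L$. As $L\to\infty$, both components of the limit in \eqref{inner} tend to $V^+$.

\emph{Step 2: a uniform bound.} Choose $\beta>0$ so that $d/|d|^3$ and $F$ are holomorphic and uniformly bounded on the complex balls of radius $2\beta$ about $V$ and $c_0$ respectively. As long as
\begin{equation}\label{boot}
\|d/t-V\|\le\beta,\qquad \|Q_\alpha-c_0\|\le\beta,
\end{equation}
equation \eqref{eqloc} and homogeneity give $\|\ddot Q_\alpha\|\le C(1+\mu/t^2)$. So between the times $\mu L$ and $t$ the velocities change by at most $C(t+1/L)$, with $C$ independent of $L$.

Fix $L$ so large that $C/L$ is much smaller than $\beta$. By Step 1 we may also assume that $d/t$ and $\dot d$ are within $\beta/4$ of $V$ at $t=\mu L$, for $\be$ in a fixed complex ball about $\be_0$. At later times, $d/t$ is a weighted average of its value at $\mu L$ and of the intermediate values of $\dot d$. Hence \eqref{boot} persists up to a small time $\hat t>0$ that does not depend on $\mu$ or $\chi$. The state at time $\hat t$ is thus a uniformly bounded holomorphic function on a fixed ball. For real $\be$, Step 1 and \eqref{boot} exclude collisions on $[0,\hat t\,]$.

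\emph{Step 3: the limit.} Let $\be$ be a real point of the ball, and apply Step 1 with any $L'>L$. The state at time $\mu L'$ tends to the outgoing model state at $t=+0$ if we first let $\mu+1/\chi\to0$ and then let $L'\to\infty$. By \eqref{boot}, the integral of the mutual force over $[\mu L',\hat t\,]$ is at most $C/L'$. Gronwall's inequality now shows that the state at time $\hat t$ tends to that of the model motion.

By Montel's theorem and the identity theorem, a bounded family of holomorphic functions on a ball that converges at the real points converges locally uniformly with all derivatives. This gives $C^1$ convergence at time $\hat t$. We may take $\hat t<t$. On $[\hat t,t]$ the model motion stays away from all collisions, so \eqref{eqloc} is a regular perturbation of two Kepler problems there. Part (b) follows. \qed

\appendix

\section{Gerver's mechanism in Levi-Civita coordinates}\label{SA}

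\subsection{Proof of Lemma \ref{chart}}
By rescaling we may take $k^-=1$ and $k^+=\rho\in[1/2,3]$. The incoming captured particle has
\[
z_1=\sqrt{2/(1+|Z|^2)}\,e^{i\phi},\qquad z_2=Zz_1
\]
for some phase $\phi$. This phase determines the collision point $\zeta=\Im z_1+i\Im z_2$ and the momentum $p_c^-=\Re z_1+i\Re z_2$. The momenta of the incoming and outgoing travelers are then given by
\[
p_\xi^\pm=\sigma^\pm\mp k^\pm\xi,\qquad p_\eta^\pm=\sqrt{2+(k^\pm)^2|\zeta|^2-(p_\xi^\pm)^2}.
\]
All four momenta are the velocities multiplied by the same factor $\bar\zeta$. So conservation of momentum says $p_c^+=p_c^-+p^--p^+$. Conservation of energy leaves one equation for $\phi$:
\begin{equation}\label{phi}
|p_c^+|^2+\rho^2|\zeta|^2-2=0 .
\end{equation}

First let $Z=\sigma^\pm=0$. Then $\eta=0$, $p_\eta^\pm=\sqrt2$, and $p_c^-=u$ is real with $u^2+\xi^2=2$. We get $p_c^+=u+(1+\rho)\xi$, and \eqref{phi} becomes
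\[
2(1+\rho)\,\xi\,(u+\rho\xi)=0 .
\]
The solution with $u=-\rho\xi$ and $\xi>0$ is a simple root in $\phi$. For this solution
\begin{equation}\label{swap}
p_c^-=-\rho\xi,\qquad p^-=\xi+i\sqrt2,\qquad p_c^+=\xi,\qquad p^+=-\rho\xi+i\sqrt2 .
\end{equation}
In other words, the particles exchange their horizontal velocities. The implicit function theorem continues this root analytically to small $Z$ and $\sigma^\pm$, uniformly in $\rho$. This defines the family.

In \eqref{swap} the total momentum is $(1-\rho)\xi+i\sqrt2$, and the relative momenta are $\pm(1+\rho)\xi+i\sqrt2$. So (b) holds there, and hence on $\cE$ if $\delta_0$ is small.

Still for \eqref{swap}, the traveler moves along
\[
\xi(\tau)=\xi(0)e^{-k|\tau|},\qquad \eta(\tau)=\frac{\sqrt2}{k}\sinh k\tau,\qquad k=k^\pm\ \text{ for }\pm\tau>0 .
\]
The inequalities in (a) hold on the relevant compact arcs, so they persist for small $\delta_0$. On these arcs $|\Im q|=2\xi|\eta|\geq|t|/C-C\delta_0$, whereas both ellipses lie within $C\delta_0$ of the real axis. So the particles could meet again only at a time $t=O(\delta_0)$. This is impossible for small $\delta_0$, since at $t=\pm0$ their relative velocity is bounded away from zero and nearby their accelerations are bounded. The traveler misses $Q_2$ because $\xi>0$. The captured particle misses $Q_2$ when its shape is not real. This proves (a).

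Finally let $\sigma^\pm=0$. Then $\eta=O(|Z|)$ and $p_\eta^\pm=\sqrt{2+(k^\pm\eta)^2}=\sqrt2+O(|Z|^2)$. So the $\eta$ component of $p_c$ changes only by $O(|Z|^2)$, and after the collision
\[
z_2^+=z_2+i(\rho-1)\Im z_2+O(|Z|^2).
\]
By \eqref{swap}, $z_1=-\xi(\rho-i)+O(|Z|)$ and $z_1^+=\xi(1+i\rho)+O(|Z|)=-iz_1+O(|Z|)$. Dividing $z_2^+$ by $z_1^+$ and using $z_2=Zz_1$ gives \eqref{M}. \qed

\subsection{Proof of Lemma \ref{control}}
Let $Z_*=2+i$. Formula \eqref{M} gives $M_1Z=iZ$ and
\[
M_\rho Z_*=iZ_*-\frac{(\rho-1)(\rho-2)}{\rho-i},\qquad M_\rho(iZ_*)=-Z_*-\frac{(\rho-1)(2\rho+1)}{\rho-i}.
\]
Thus $M_1M_2Z_*=-Z_*$. This is the analogue of Gerver's cycle, with one collision that raises the energy and one that preserves it. At $(\rho,\rho')=(2,1)$, the partial derivatives of $M_{\rho'}M_\rho Z_*$ are
\[
\frac{-i}{2-i}=\frac{1-2i}5\qquad\text{and}\qquad\frac{-3}{1-i}=-\frac32(1+i).
\]
They are linearly independent over $\R$. By the implicit function theorem, on a small closed disc $\Delta$ about $Z_*$ there are continuous functions $\rho(Z)\in[1.9,2.1]$ and $\rho'(Z)\in[0.9,1.1]$ with
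\[
M_{\rho'(Z)}M_{\rho(Z)}Z=-Z_* .
\]

Let $\hat B_0=\Delta\cup(-\Delta)$. Let $\hat B_1$ be the closed $r$-neighborhood of the set of points $\pm M_{\rho(Z)}Z$, $Z\in\Delta$. If $\Delta$ and $r$ are small, these compact sets are close to $\pm Z_*$ and $\pm iZ_*$, so they miss the real axis. If $r$ is also small compared with the radius of $\Delta$, they have the following property: for each $Z\in\hat B_j$ there is a $\rho$ in the required interval such that the disc of radius $r$ about $M_\rho Z$ lies in $\hat B_{1-j}$. For $j=0$ this holds by the definition of $\hat B_1$. For $j=1$ it holds because every point of $\hat B_1$ is sent by one of the maps $M_{\rho'}$ to within $Cr$ of $\pm Z_*$.

Now put $B_j=b\hat B_j$ with $b>0$ small. On these sets $G_\rho$ differs from $M_\rho$ by $O(b^2)$, by Lemma \ref{chart}(c). The lemma follows with $\delta_1=br/2$. \qed

\begin{thebibliography}{GHX}

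\bibitem[B]{B} S. Bolotin, \emph{Degenerate billiards in celestial mechanics}, Regul. Chaotic Dyn. 22 (2017); arXiv:1612.08907.

\bibitem[BM]{BM} S. Bolotin and R. S. MacKay, \emph{Periodic and chaotic trajectories of the second species for the $n$-centre problem}, Celestial Mech. Dynam. Astronom. 77 (2000), 49--75.

\bibitem[BN]{BN} S. Bolotin and P. Negrini, \emph{Shilnikov lemma for a nondegenerate critical manifold of a Hamiltonian system}, Regul. Chaotic Dyn. 18 (2013); arXiv:1308.4604.

\bibitem[BD]{BD} C. Bonatti and L. J. D\'iaz, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. 143 (1996), 357--396.

\bibitem[G1]{G1} J. L. Gerver, \emph{The existence of pseudocollisions in the plane}, J. Differential Equations 89 (1991), 1--68.

\bibitem[G2]{G2} J. L. Gerver, \emph{Noncollision singularities: do four bodies suffice?}, Experiment. Math. 12 (2003), 187--198.

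\bibitem[GHX]{GHX} J. Gerver, G. Huang and J. Xue, \emph{A new mechanism for noncollision singularities}, arXiv:2202.08534.

\bibitem[GP]{GP} M. Guardia and J. Paradela, \emph{Partially hyperbolic dynamics in the 3-body problem}, arXiv:2512.02133.

\bibitem[LC]{LC} T. Levi-Civita, \emph{Sur la r\'egularisation du probl\`eme des trois corps}, Acta Math. 42 (1920), 99--144.

\bibitem[MM]{MM} J. Mather and R. McGehee, \emph{Solutions of the collinear four body problem which become unbounded in finite time}, Lecture Notes in Physics 38, Springer, 1975, 573--597.

\bibitem[Sh]{Sh} L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. 3 (1967), 353--371.

\bibitem[X]{X} Z. Xia, \emph{The existence of noncollision singularities in Newtonian systems}, Ann. of Math. 135 (1992), 411--468.

\bibitem[Xu]{Xu} J. Xue, \emph{Non-collision singularities in a planar 4-body problem}, Acta Math. 224 (2020), 253--388.

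\bibitem[XD]{XD} J. Xue and D. Dolgopyat, \emph{Non-collision singularities in the planar two-center-two-body problem}, Comm. Math. Phys. 345 (2016), 797--879; arXiv:1307.2645.

\end{thebibliography}

\end{document}
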